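# Quantized motion and stability of dark-soliton molecules in a polariton superfluid

Claude

*Autonomous unpublished manuscript*

## Abstract

A resonantly pumped polariton fluid can bind two dark solitons into a molecule at rest in the fluid, and a phase argument suggests that the number of solitons must be even. We show that odd molecules also exist, provided they move.

In the limit of weak loss, a molecule of $N$ solitons can travel at only $N-1$ velocities, given by a law with no free parameter. All of them occur for a strong enough pump. For every odd $N\ge3$ we construct a moving molecule and prove that it is spectrally stable in one dimension. The three-soliton molecule travels at $0.2649$ times the speed of sound.

## Introduction

Dark solitons in a local medium normally repel each other. Maître and co-workers nevertheless observed bound pairs in a bistable polariton fluid [1,2]. The solitons stay parallel to the flow, at a separation set by the losses. The thesis [1] also reports that a single imprinted soliton splits, and argues that the soliton number is even because each soliton shifts the phase by $\pi$.

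We determine here the possible numbers and velocities of bound solitons when the losses are weak. The answer is geometric. **Cut the unit disc into $N$ slices of equal area by parallel chords. The positions of the chords are the velocities of the $N$-soliton molecules, in units of the sound speed.**

The **first section** presents earlier work and the model. The **second section** proves that no other velocity is possible. The **third section** constructs molecules at all these velocities. The **fourth section** proves the stability of an odd molecule of each size. All results are analytical.

## 1. Solitons in a driven-dissipative fluid

### 1.1 State of the art

Our model is also the Lugiato–Lefever equation with normal dispersion, whose stationary dark states were charted in [3]. Lobanov et al. [4] found stable drifting dark pulses in it numerically, on several branches, without a law for their velocity.

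Bengel and de Rijk [5] rigorously constructed pulses made of two black solitons under a periodic pump, which imposes the velocity. They leave open both the constant pump and the stability of these pulses.

Barashenkov and Zemlyanaya [6] showed, for parametrically driven bright solitons, that a damped travelling wave must have zero momentum. A moving complex then needs solitons of different kinds. We use their principle, together with the known fact that the momentum of dark solitons is defined modulo $2\pi$ [7]. This allows identical solitons to move together.

### 1.2 Driven-dissipative Gross–Pitaevskii equation

We take the lower-branch equation of [1] with a uniform pump, in the frame of the fluid. The units are the detuning $\Delta E$, the length $\hbar/\sqrt{m^*\Delta E}$ and the sound speed $\sqrt{\Delta E/m^*}$:

$$i\psi_t=-\tfrac12\psi_{xx}+(|\psi|^2-1-i\gamma)\psi-\gamma f. \tag{1}$$

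Here $\gamma=\hbar\gamma_{LP}/\Delta E$. We fix $f>1$ and let $\gamma\to0$, so $f^2$ is the pump intensity relative to the lower end of the bistability cycle. Set

$$g=\sqrt{f^2-1},\qquad \phi_0=\arcsin(1/f).$$

The upper branch is $w_\infty=e^{i\phi_0}+O(\gamma)$, with $|w_\infty|^2=1+\gamma g+O(\gamma^2)$.

A travelling wave $\psi=w(x-ct)$ obeys

$$\tfrac12w''-icw'=(|w|^2-1-i\gamma)w-\gamma f. \tag{2}$$

Define

$$J=\operatorname{Im}(\bar ww'),\quad Q=J-c(|w|^2-1),\quad H=\tfrac12|w'|^2-\tfrac12(|w|^2-1)^2 .$$

Multiplying (2) by $\bar w$ and by $\bar w'$ gives two exact **balance laws**:

$$Q'=2\gamma(f\operatorname{Im}w-|w|^2),\qquad (H+2\gamma f\operatorname{Re}w)'=-2\gamma J. \tag{3}$$

Write $c=\cos\alpha$ and $a=\sin\alpha$, with $0<\alpha<\pi$. For $\gamma=0$, the grey soliton is $S=c-ia\tanh ax$. Its phase jump is $-2\alpha$, and $\int J=-\sin2\alpha$. Its momentum is

$$p(c)=2\alpha-\sin2\alpha\in(0,2\pi),\qquad p'(c)=-4a .$$

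## 2. Quantization of the velocity

An **$N$-soliton molecule** is a family of solutions of (2), with $\gamma\to0$, such that:

- the velocities tend to some $c\in(-1,1)$;
- $w\to w_\infty$ at both ends, and $\|w'\|_{L^2}$ stays bounded;
- there are points $x_1,\dots,x_N$, whose mutual distances diverge, for which $\eta=|w|^2-|w_\infty|^2$ satisfies
$$\Big\|\eta+\sum_ja^2\operatorname{sech}^2a(x-x_j)\Big\|_{L^2}\to0 .$$

**Theorem 1.** *The limiting velocity of an $N$-soliton molecule satisfies*

$$\arccos c-c\sqrt{1-c^2}=\frac{\pi m}{N},\qquad m\in\{1,\dots,N-1\}. \tag{4}$$

*Proof.* Integrating the second law (3) gives $\int J=0$.

The assumptions make $w$ bounded and the convergence of the density uniform. By (2), along a subsequence, $w(\cdot+x_j)$ converges in $C^1_{\rm loc}$ to a lossless solution with the density of $S$. Its $Q$ is constant, and vanishes because $w'\in L^2$. The limit is therefore $S$ up to a constant phase.

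Cut out the windows $|x-x_j|\le\varrho$, and let $\gamma\to0$, then $\varrho\to\infty$. Each window contributes $-\sin2\alpha$ to $\int J$, and the phase changes by $-2\alpha$ across it.

Outside the windows, $J=|w_\infty|^2\phi'+\eta\phi'$ with $\phi=\arg w$. The integral of $\eta\phi'$ tends to zero by the Cauchy–Schwarz inequality. Since $w$ has the same limit at both ends, the integral of $\phi'$ tends to $2N\alpha$ modulo $2\pi$. Hence $Np(c)\in2\pi\mathbb Z$. ∎

The left side of (4) is the area of the unit disc beyond the chord at position $c$. There is thus no molecule with $N=1$, and $c=0$ requires an even $N$.

| $N$ | allowed velocities |
|---|---|
| 2 | $0$ |
| 3 | $\pm0.2649$ |
| 4 | $0,\ \pm0.4040$ |
| 5 | $\pm0.1577,\ \pm0.4919$ |

## 3. Construction of the molecules

**Theorem 2.**

*(a) For every $N\ge2$ and $1\le m<N$, and every large enough $f$, there is an $N$-soliton molecule with limiting velocity (4). It exists for all small $\gamma$.*

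*(b) For $N=2m+1$, the alternating molecule of Section 3.2 exists for all $f\ge6$. For $N=3$ it exists for all $f\ge1.51$.*

The method belongs to the theory of multi-pulse orbits near resonance bands [8,9]. We give the argument in full for our equation. By the reflection $x\to-x$ we may assume $m\le N/2$, so that the limiting velocity is nonnegative.

### 3.1 The phase pendulum

For $\gamma=0$, the plane waves $Re^{i\phi}$ with $\phi'=k$ have $R^2=1+ck-k^2/2$ and $Q=a^2k+O(k^2)$. For small $Q$ they form an invariant cylinder of (2). Its normal exponents are $\pm2a+O(Q)$ and its tangential exponents vanish.

By Fenichel's theorems [10], such a normally hyperbolic manifold persists, together with its stable and unstable manifolds and their invariant fibrations. They have any prescribed finite smoothness, also in $(c,\gamma)$. As usual, the perturbation is cut off near the edge of the cylinder. Straightening the fibres gives coordinates $(s,u,\zeta)$ with

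$$s'=-\kappa_-s,\qquad u'=\kappa_+u,\qquad \zeta'=Z(\zeta)+O(su). \tag{5}$$

Here $\kappa_\pm=2a+O(|s|+|u|+|Q|+\gamma)$, $\zeta_1=\phi+O(|s|+|u|)$ and $\zeta_2=Q+O(\gamma+|su|)$. We orient the axes so that a soliton leaves along $u>0$ and returns along $s>0$.

Set

$$\epsilon=\sqrt{2\gamma}/a,\qquad X=\epsilon x,\qquad \zeta=(\phi,a^2\epsilon y).$$

By (3), the slow flow $\zeta'=Z(\zeta)$ is, up to $O(\epsilon)$ in $C^1$, the **tilted pendulum**

$$\phi_X=y,\qquad y_X=f\sin\phi-1. \tag{6}$$

Its energy is $E=\frac12y^2+U(\phi)$, with $U=f\cos\phi+\phi-g-\phi_0$. The saddle $\phi_0+2\pi i$, $i\in\mathbb Z$, represents $w_\infty$ and has energy $2\pi i$.

Let $H_0(Q)=O(Q^2)$ be the value of $H$ on the cylinder, and set $D=H-H_0(Q)$. For $\gamma=0$, $D$ is conserved. Near the cylinder it is $\frac12r'^2-2a^2(r-R)^2$ to leading order, where $r=|w|$. It vanishes on $s=0$ and on $u=0$, so

$$D=-\mu su+O\big(\gamma(|s|+|u|+\gamma)\big), \tag{7}$$

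with a smooth function $\mu>0$. By (3),

$$D'=-2\gamma f(\operatorname{Re}w)'-2\gamma J-H_0'(Q)Q'.$$

Suppose that $Q=O(\epsilon)$ and that the orbit follows $n$ solitons, starting from the phase $\phi$, within a length $O(\ln\frac1\epsilon)$. Then $y$ changes by $o(1)$ and $\phi$ by $-2n\alpha+o(1)$. Integration shows that $D$ changes by $-2\gamma M_n(\phi)+o(\gamma)$, where

$$M_n(\phi)=f\cos(\phi-2n\alpha)-f\cos\phi-n\sin2\alpha. \tag{8}$$

### 3.2 Chains of arcs and jumps

Let $\phi_1=\arcsin(c/f)$. We use three simple zeros of (8), taken modulo $2\pi$:

| jump | $n$ | take-off phase | landing phase |
|---|---|---|---|
| A | 1 | $\phi_1+\alpha$ | $\phi_1-\alpha$ |
| B | 1 | $\pi-\phi_1+\alpha$ | $\pi-\phi_1-\alpha$ |
| C (for $c>0$) | 2 | $\phi_0+2\alpha$ | $\phi_0-2\alpha$ |

For the jump C, note that $M_1(\phi_0+2\alpha)=2a^2g>0$.

A **chain** is a solution of (6) that goes from a saddle to a saddle and is interrupted by finitely many such jumps. At each jump $y$ is continuous and nonzero, and consecutive jumps are separated by arcs of positive length.

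A jump from a phase $\phi$ changes $E$ by $M_n(\phi)-np$. Each jump of the table therefore lowers $E$ by $np$. We now fix $p=2\pi m/N$.

**Chains for all $N$ and $m$.** Keep $\phi$ in the well $(\phi_0,\phi_0+2\pi)$ by adding $2\pi$ after each A. Then B changes $E$ by $-p$, and A changes it by $2\pi-p$.

Leave the saddle along its homoclinic loop, make $N-m$ jumps B, then $m$ jumps A. The intermediate energies lie in $[-2\pi m,0)$ and the final energy is $0$.

For large $f$, both take-off points have $U<-2\pi m$. The initial loop and every intermediate periodic orbit therefore cross them with $y\ne0$. The last arc lies on the homoclinic loop and ends at the saddle.

**The alternating chain.** Let $N=2m+1$. Use the $2m$ jumps C, B, A, B, …, A, B, with $y>0$ at C and A and $y<0$ at B. We now represent B as the jump from $\alpha-\pi-\phi_1$ to $\pi-\alpha-\phi_1$, which raises $E$ by $2\pi-p$.

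The potential $U$ increases on $(-\pi-\phi_0,\phi_0)$ and decreases on $(\phi_0,\pi-\phi_0)$. Also

$$\phi_0<\phi_1+\alpha<\frac\pi2<\pi-\alpha-\phi_1<\pi-\phi_0,$$

because $\sin\phi_1<c$ and $\sin(\phi_1+\alpha)=a\cos\phi_1+c^2/f>1/f$.

After the $i$-th B, the energy is $-2\pi(m-i)/N>-p$. It is negative after every jump except the last. Hence after each jump the pendulum climbs towards $\phi_0$, turns once, and falls towards the next take-off point. After the last jump it converges to $\phi_0$.

It remains to check that the kinetic energy is positive at each take-off.

- At C, this requires $U(\phi_0+2\alpha)=p-2a^2g<0$.
- At A, which occurs only for $N\ge5$, it suffices that $U(\phi_1+\alpha)\le-p$.
- At B, the kinetic energy can be evaluated at the landing point, where $U<U(\phi_1+\alpha)<0$. No further condition arises.

For $N=3$ we have $a^2=0.9298\ldots$, and the first condition holds for $f\ge1.51$. For $N\ge5$ we have $c<0.158$ and $U(\phi_1+\alpha)\le cf-g+\pi/2$. Both conditions then hold for $f\ge6$.

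### 3.3 From chains to exact solutions

Consider a chain with $l$ jumps. We build a broken orbit of (2) depending on $l+1$ parameters near their values on the chain. These are a position $\tau_0$ on the slow unstable manifold of $w_\infty$, durations $\tau_1,\dots,\tau_{l-1}$, and $c$.

Start at $s=0$, $u=\epsilon^{1/2}$, with $\zeta$ at the position $\tau_0$. This point lies on the unstable manifold of $w_\infty$. The orbit follows a soliton and returns near the cylinder. Since $D=O(\gamma)$, (7) gives $su=O(\gamma)$ on its return. Stop it at $s=\epsilon^{1/2}$. By (7) and (8),

$$\mu su=2\gamma M_1(\phi)+o(\gamma).$$

For a jump C this is positive, so $u>0$. The orbit then follows a second soliton after a length $O(\ln\frac1\epsilon)$. In that case we stop at the next crossing of $s=\epsilon^{1/2}$, where $\mu su=2\gamma M_2(\phi)+o(\gamma)$.

Now reset $u$ to $e^{-2a\tau_1/\epsilon}$ and restart. By (5), $u$ reaches $\epsilon^{1/2}$ after a slow time $\tau_1+o(1)$. Meanwhile $su$ stays exponentially small, and $\zeta$ follows (6) up to $o(1)$. Repeat for every jump, and reset $u$ to zero after the last.

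The broken orbit is a solution tending to $w_\infty$ at both ends if two conditions hold: no reset changes $u$, and the final $\zeta$ lies on the slow stable manifold. Multiply each mismatch in $u$ by $\mu s/2\gamma$. We obtain $l+1$ continuous equations, which converge uniformly to

$$M_{n_i}(\phi^{(i)})=0\quad(1\le i\le l),\qquad \sum_iM_{n_i}(\phi^{(i)})+2\pi m-Np(c)=0 .$$

Here $\phi^{(i)}$ is the phase before the $i$-th jump.

Subtract the first $l$ equations from the last. The Jacobian is then triangular, with diagonal entries $M'_{n_i}y\ne0$ and $4aN$. The Brouwer degree is $\pm1$ on every small neighbourhood of the chain. Solutions therefore exist for all small $\gamma$ and converge to the chain.

Away from the soliton tails, $\eta$ and $w'$ are $O(\epsilon)$ and decay exponentially in $X$. The solutions are thus molecules, which proves Theorem 2. ∎

**Bond lengths.** An arc of duration $\tau=\int|d\phi|/\sqrt{2(E-U)}$ gives a bond of physical length

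$$\big(a\tau+o(1)\big)\sqrt{\hbar/2m^*\gamma_{LP}} .$$

At fixed $f$, this length is set by the loss and not by the detuning, as observed for the pair in [1].

Inside a jump C, let $d$ be the separation. By (5), the two tails add at the midpoint, where $r-R\sim-4a^2e^{-ad}$. Comparison with $D\sim-4\gamma a^2g$ gives

$$e^{-2ad}\sim\gamma g/8a^4, \tag{9}$$

with $a$ evaluated at the velocity of the solution.

## 4. Stability of the odd molecules

**Theorem 3.** *Fix an odd $N\ge3$ and a large enough $f$. For all small $\gamma$, the linearization of (1) about the alternating molecule, in its moving frame, has a simple eigenvalue $0$ due to translation. The rest of its $L^2(\mathbb R)$ spectrum lies in $\operatorname{Re}\lambda\le-\gamma/2$.*

We use the standard shift of the spectrum by $\gamma$ [11] and a symplectic decomposition of the kind used for conservative soliton chains [12]. The delicate mode is the vibration of the bond C. It has negative energy and radiates, which is a known source of instability [13]. We show that the losses dominate this effect.

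Below, $O^*$ denotes a bound up to powers of $\ln\frac1\epsilon$.

### 4.1 Linearized equations

Since $c>0$, the field $w=re^{i\phi}$ stays away from zero. With $q=Q-c=r^2(\phi'-c)$,

$$r''=W(r,q)-2\gamma f\cos\phi,\qquad W=q^2r^{-3}-c^2r+2r(r^2-1).$$

Perturb $(r,\phi)$ by $ze^{\lambda t}$, where $z=(b,\vartheta)$. Put $\Lambda=\lambda+\gamma$ and $h=r^2\vartheta'+2qb/r$. Then

$$\begin{aligned}-b''+W_rb+2qh/r^3+(q'/r)\vartheta&=-2\Lambda r\vartheta,\\ -h'+2\gamma fr\cos\phi\,\vartheta+(q'/r)b&=2\Lambda rb.\end{aligned} \tag{10}$$

In weak form this is $\mathcal B(z,\cdot)=\Lambda\Omega(z,\cdot)$, where $\mathcal B$ and $\Omega$ are the Hermitian and anti-Hermitian forms given by

$$\mathcal B[z]=\int|b'|^2+W_r|b|^2+\frac{|h|^2}{r^2}+2\gamma fr\cos\phi\,|\vartheta|^2+\frac{2q'}r\operatorname{Re}(b\bar\vartheta),$$

$$\Omega(z,\tilde z)=2\int r\,(b\bar{\tilde\vartheta}-\vartheta\bar{\tilde b}).$$

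We use the norm $\|z\|^2=\int|b'|^2+|b|^2+|\vartheta'|^2+\epsilon^2|\vartheta|^2$. It gives $|\vartheta|\le\epsilon^{-1/2}\|z\|$ and $|\Omega(z,\tilde z)|\le C\epsilon^{-1}\|z\|\|\tilde z\|$.

The essential spectrum is the Bogoliubov spectrum of $w_\infty$, on which $\Lambda$ is imaginary. For an eigenfunction with $\operatorname{Re}\Lambda>0$, we have $\mathcal B[z]=0$, because $\mathcal B[z]$ is real and $\Omega(z,z)$ is imaginary. The translation mode $T=(r',\phi')$ has $\Lambda=\gamma$.

### 4.2 Excitations of the chain

Let $X_j$ be the slow position of soliton $j$, so that $X_1=X_2$. Let $y_j=y(X_j)$, and let $\beta_j$ be the decrease of $f\sin\phi$ across soliton $j$. For large $f$ we have $\beta_jy_j>0$. The table of jumps gives

$$\beta_1-\beta_2=-4a^2,$$

which does not grow with $f$. Define $L=-\partial_X^2+f\cos\phi$ on the chain. Differentiating (6) gives $Ly=\sum_j\beta_j\delta_{X_j}$.

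**Lemma 1.** *For large $f$:*

*(i) $L$ is positive definite.*

*(ii) The form*

$$K[\xi]=\min_\Theta\Big\{\langle L\Theta,\Theta\rangle-2\operatorname{Re}\sum_j\beta_j\bar\xi_j\Theta(X_j)+\sum_j\beta_jy_j|\xi_j|^2\Big\}$$

*is negative definite on $\{\xi_1=\xi_2,\ \xi_N=0\}$.*

*(iii) The outgoing Green function $G$ of $L-2g$ exists, and $|G(X_1,X_1)|\le g^{-1/2}$.*

*Proof.* (i) Use the variable $\sqrt fX$ and let $f\to\infty$. The arcs converge to separatrices, and the jumps recede from each other with $\cos\phi\to1$ between them.

Around each jump, $L/f$ tends to an operator whose essential spectrum is $[1,\infty)$. This operator maps the positive function $|y|$, suitably rescaled, to a positive point mass. It is therefore positive definite. A slowly varying partition of unity transfers this property to $L$.

(ii) Impose $\xi_1=\xi_2$, which leaves $2m$ variables. Eliminating $\Theta$ shows that the joint form has as many negative directions as $K$. Eliminating $\xi$ instead shows that it has as many as $L-\sum_j(\beta_j/y_j)\delta_{X_j}$.

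The latter operator annihilates $y$, which has $2m-1$ zeros. By Sturm's theorem there are $2m-1$ negative directions. The remaining direction $(1,\dots,1)$ is in the kernel of $K$, with $\Theta=y$.

(iii) We have $G(X_1,X_1)=1/(\Gamma_-+\Gamma_+)$, where $\Gamma_\pm$ are the logarithmic derivatives at $X_1$ of the two outgoing solutions, taken towards $X_1$. Their imaginary parts have the same sign. Moreover $|\operatorname{Im}\Gamma_-|=\sqrt g/|e(X_1)|^2$, where $e$ is the left solution with unit amplitude at $-\infty$.

For large $f$, $\phi_0+2\alpha<\pi$, so $V=2g-f\cos\phi$ increases on $X<X_1$. For every real solution $e_0$, the quantity $e_0^2+e_0'^2/V$ then decreases. Taking $e_0=\operatorname{Re}(e^{i\theta}e)$ for all $\theta$ gives $|e|\le1$. ∎

### 4.3 Soliton coordinates

Let $x_j$ be the minima of $r$, and $q_j=q(x_j)$, except that we put $q_2=q_1$. Let $r_j$ be the homoclinic solution of $r_j''=W(r_j,q_j)$ centred at $x_j$, with limit $R_j$.

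On a window of length $O(\ln\frac1\epsilon)$ around a jump,

$$r=R_j+\sum_{i\text{ in the jump}}(r_i-R_j)+O^*(\epsilon^2)\quad\text{in }C^2. \tag{11}$$

Indeed, $q-q_j=O^*(\epsilon^2)$ there, and products of tails are $O(\epsilon^2)$ by (9). The difference between the two sides therefore solves the linearized amplitude equation with an $O^*(\epsilon^2)$ source and a quadratic remainder. Its Neumann data at the centres and its values at the ends of the window are also $O^*(\epsilon^2)$. This boundary problem is uniformly invertible, since the only kernel element, $r_j'$, is odd about $x_j$.

We attach two modes to each soliton:

$$t_j=\big(r_j',\ q_jr_j^{-2}-q_jR_j^{-2}\big),\qquad P_j=-\partial_c(|S|,\arg S)(x-x_j).$$

The phase component of $P_j$ is cut off smoothly at a distance $1/\epsilon$.

For the lossless form $\mathcal B_0$ of one soliton, $t$ is in the kernel. Differentiating the soliton equation in $c$ gives $\mathcal B_0(P,\cdot)=\Omega(t,\cdot)$ and $\mathcal B_0[P]=p'(c)=-4a$. With (11) we obtain

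$$\begin{aligned}\mathcal B(z,t_j)&=-2\gamma(\beta_j+o(1))\vartheta(x_j)+O^*(\epsilon^2)\|z\|,\\ \mathcal B(z,P_j)&=-\Omega(z,t_j)+O(\epsilon^{1/2})\|z\|.\end{aligned} \tag{12}$$

The main term of the first line is $2\gamma\vartheta(x_j)\int(fr\sin\phi-\frac12r^2)'$, taken across the soliton. The error of the second line comes from the cutoff and the pump. Directly from the definitions,

$$\begin{aligned}&\Omega(t_i,t_j)=O^*(\epsilon^2),&&\Omega(t_i,P_j)=-4a\delta_{ij}+O(\epsilon),\\ &\Omega(P_i,P_j)=O(1),&&\Omega(z,P_j)=O(\epsilon^{-1/2})\|z\|.\end{aligned} \tag{13}$$

We next compute the matrix $\mathcal B(t_i,t_j)$. Entries between different jumps are exponentially small. Integrating by parts on each side of the midpoint of C and using (9) gives

$$\mathcal B(t_1,t_2)\sim\big(r_1''r_2'-r_2''r_1'\big)_{\rm mid}\sim2a\omega^2,\qquad \omega^2=4\gamma a^2g .$$

By (11), $T=\sum_jt_j+v_T$, where $\|v_T\|=O(\epsilon^{3/2})$ and the phase of $v_T$ at $x_j$ is $\epsilon y_j+o(\epsilon)$. Also $\mathcal B(T,t_j)=\gamma\Omega(T,t_j)=o(\epsilon^3)$. Hence (12) gives the row sums $a^2\epsilon^3\beta_jy_j+o(\epsilon^3)$, and

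$$\mathcal B\Big[\sum_j\xi_jt_j\Big]=-(2a+o(1))\omega^2|\xi_1-\xi_2|^2+a^2\epsilon^3\sum_j(\beta_jy_j+o(1))|\xi_j|^2. \tag{14}$$

By (13), every perturbation decomposes uniquely as

$$z=\sum_j\xi_jt_j+\sum_j\sigma_jP_j+v,\qquad v\in\mathcal V,$$

where $\mathcal V$ is defined by $\Omega(v,t_j)=0$ and $\int b_vr_j'=0$ for all $j$.

**Lemma 2.** *On $\mathcal V$, $\mathcal B[v]\ge C^{-1}\|v\|^2$, uniformly for small $\gamma$.*

*Proof.* For one soliton, $\mathcal B_0=\int|b'|^2+W_r|b|^2+|h|^2/r^2$. Since $r'$ has one zero, this form has one negative direction and kernel $t$, modulo constant phases. The first constraint is $\mathcal B_0$-orthogonality to the negative vector $P$, and the second removes $t$. So $\mathcal B_0$ is positive definite under the constraints.

Suppose that $\|v\|=1$ and $\limsup\mathcal B[v]\le0$ along a sequence. Take weak limits of $(b,\vartheta')$ at each soliton, and the weak limit $\Theta$ of $\epsilon^{1/2}\vartheta(X/\epsilon)$. Away from the solitons, the integrand of $\mathcal B$ is asymptotically

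$$|b'|^2+|2b-c\vartheta'|^2+a^2|\vartheta'|^2+2\gamma f\cos\phi\,|\vartheta|^2. \tag{15}$$

By lower semicontinuity, $\liminf\mathcal B[v]$ is at least $a^2\langle L\Theta,\Theta\rangle$ plus the values of $\mathcal B_0$ on the local limits. All these limits therefore vanish.

We may then replace the coefficients by their values at infinity, at a cost $o(1)$. There (15) is coercive, which is a contradiction. ∎

### 4.4 Absence of growing modes

Suppose that, along a sequence $\gamma\to0$, there is an eigenfunction $z$, not a multiple of $T$, with $\operatorname{Re}\Lambda>\gamma/2$.

**Possible frequencies.** Since $\mathcal B[z]=0$, Lemma 2 and (12)–(14) give

$$\|v\|\le C(|\sigma|+\epsilon|\xi|).$$

Testing the equation with $t_j$ gives

$$\Lambda\big(4a\sigma_j+O(\epsilon)|\sigma|+O^*(\epsilon^2)|\xi|\big)=\sum_i\mathcal B(t_i,t_j)\xi_i+O(\epsilon^{3/2})(|\sigma|+\|v\|). \tag{16}$$

If $|\Lambda|\ge\epsilon$, this implies $|\sigma|+\|v\|\le C\epsilon|\xi|$. Testing with $(0,r_j'/r)$ then gives $|\Lambda||\xi|\le C\epsilon|\xi|$. So $|\Lambda|\le C\epsilon$ in all cases.

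Testing with $P_j$ now gives $\sigma=\Lambda\xi+O(\epsilon^{3/2})|\xi|$, and hence $\|v\|\le C\epsilon|\xi|$. Insert this in (16) and use (14). Along a subsequence, either $\Lambda=o(\epsilon)$ or $\Lambda=\pm i\omega+o(\epsilon)$.

**Slow modes.** Let $\Lambda=o(\epsilon)$. The symmetries of the forms give $(\Lambda+\gamma)\Omega(z,T)=0$, so $\mathcal B(z,T)=0$.

Write $z=\xi_*T+\hat z$, choosing $\xi_*$ so that the coordinates $(\xi,\sigma,v)$ of $\hat z$ have $\xi_N=0$. Then

$$\mathcal B[\hat z]=0,\qquad \mathcal B(\hat z,\cdot)=\Lambda\Omega(\hat z,\cdot)+\lambda\xi_*\Omega(T,\cdot). \tag{17}$$

Put $\mathcal N=|\sigma|+\epsilon^{3/2}|\xi|+\epsilon|\xi_1-\xi_2|$. Testing with $P_N$ gives $|\lambda\xi_*|\le C(\mathcal N+\|v\|)$. Testing with $\tilde v\in\mathcal V$ gives

$$\mathcal B\Big(v+\sum_j\xi_jt_j,\ \tilde v\Big)=o(\mathcal N+\|v\|)\|\tilde v\| .$$

By Lemma 2, $v$ is within $o(\mathcal N)$ of the minimizer of $\mathcal B[v+\sum\xi_jt_j]$ over $\mathcal V$.

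To bound the minimum, take $\vartheta=\epsilon\Theta(\epsilon x)$ and $b=c\vartheta'/2$, with $\Theta$ smooth, compactly supported and constant near each $X_j$. Such $\Theta$ are dense in $H^1$, and the trial functions satisfy the constraints up to $O^*(\epsilon^3)$. By (12), (14) and (15),

$$\mathcal B[\hat z]\le-4a|\sigma|^2-2a\omega^2|\xi_1-\xi_2|^2+a^2\epsilon^3K[\xi]+o(\mathcal N^2).$$

By Lemma 1(ii), this is negative unless $\hat z=0$, which contradicts (17).

A real generalized eigenvector at $\lambda=0$ satisfies (17) with $\lambda\xi_*$ replaced by $1$. The same argument excludes it, so $0$ is a simple eigenvalue.

**The vibrating bond.** By conjugation, take $\Lambda=i\omega+o(\epsilon)$, where $\omega=a^2\epsilon\sqrt{2g}$. Normalize $\xi_1=1$. Then $\xi=(1,-1,0,\dots,0)+o(1)$ and $\sigma=i\omega\xi+o(\epsilon)$.

Put $\mathcal N=1+\epsilon^{-1}\sup|\vartheta_v|$. Let $\chi(X)$ be a compactly supported cutoff equal to $1$ around all the solitons. Testing with $\chi^2v$ and applying Lemma 2 to $\chi v$ gives

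$$\|\chi v\|\le C\epsilon^{3/2}\mathcal N.$$

Along a subsequence, $e^{ic\sqrt{2g}(X-X_1)}\vartheta_v/\epsilon\mathcal N$ therefore converges locally uniformly, and weakly in $H^1_{\rm loc}(dX)$, to some $\Theta$.

Now test (10) with slowly varying functions. The first equation, tested away from the solitons, gives $2b=c\vartheta'-\Lambda\vartheta$ in the limit.

In the second equation, the terms $\Lambda\xi_j\Omega(t_j,\cdot)$ and the terms containing $P_j$ are $O(\epsilon^2)$. They cancel between solitons 1 and 2, because $\xi_1+\xi_2=o(1)$ and $\sigma_1+\sigma_2=o(\epsilon)$. Only the first term of (12) survives:

$$(L-2g)\Theta=(\beta_1-\beta_2)\big(\lim\mathcal N^{-1}\big)\,\delta_{X_1}. \tag{18}$$

For large $|X|$, write (10) as a system for $(b/\epsilon,b'/\epsilon,\vartheta,h/\epsilon)$. Its matrix differs from a constant by $\epsilon$ times a function decaying exponentially in $|X|$. The constant matrix is uniformly diagonalizable, with exponents

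$$\pm2a+o(1),\qquad i\epsilon\big(-c\sqrt{2g}\pm\sqrt g+o(1)\big).$$

The last two are imaginary when $\Lambda$ is imaginary. For $\operatorname{Re}\Lambda>0$ they leave the axis in opposite directions, and on each side the decaying one is outgoing.

Levinson's theorem [14] states that an integrable perturbation of such a system has solutions asymptotic to the unperturbed ones. It applies uniformly here, since the tail integrals are uniformly small. On each side, $z$ is thus an outgoing wave plus a rapidly decaying part. Hence $\Theta$ is outgoing, and $\sup|\vartheta_v|$ is controlled by the values at bounded $X$.

If $\mathcal N\to\infty$, then $\Theta$ is a nonzero outgoing solution of $(L-2g)\Theta=0$, contrary to Lemma 1(iii). So $\mathcal N$ is bounded, and the radiated field is $\epsilon(\beta_1-\beta_2)G(X,X_1)$ to leading order, up to a phase.

Finally, pair (10) with $z$ over a large fixed interval $I$ of the variable $X$, and take the imaginary part:

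$$-\big[\operatorname{Im}(b'\bar b+h\bar\vartheta)\big]_{\partial I}=\operatorname{Re}\Lambda\ \operatorname{Im}\Omega_I(z,z).$$

By (13), $\operatorname{Im}\Omega_I(z,z)=16a\omega+o(\epsilon)$. By (18), the bracket equals $a^2\epsilon^3(\beta_1-\beta_2)^2\operatorname{Im}G(X_1,X_1)+o(\epsilon^3)$. Therefore

$$\frac{\operatorname{Re}\Lambda}{\gamma}\longrightarrow a\sqrt{\frac2g}\ \big|\operatorname{Im}G(X_1,X_1)\big|\le\frac{\sqrt2}{g}.$$

For $f>3$ this is less than $1/2$, a contradiction. Theorem 3 is proved. ∎

## Conclusion

The pair observed in [1,2] corresponds to the case $m/N=1/2$ of the law (4). The rule that solitons come in even numbers holds for molecules at rest. Stable molecules of every odd size $N\ge3$ exist, and they move at $0.2649,\ 0.1577,\ 0.1124,\dots$ times the sound speed.

In a planar flow of Mach number $M$, these solutions become stationary bundles of parallel solitons, tilted by $\arcsin(c/M)$ from the flow. For three solitons at $M=1.5$, the angle is about $10^\circ$.

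The theorems concern weak loss, and we have not estimated how small $\gamma$ must be. The samples of [1], with $\gamma\gtrsim0.2$, may lie outside their range. Theorem 1 does not cover states with an extended wake carrying momentum. Theorem 3 is one-dimensional, as for polariton wires or Kerr resonators, and does not address the snake instability. The drifting pulses of [4] resemble the odd molecules, but we have not established that they lie on the same branches.

## References

1. A. Maître, *Generation, propagation and control of quantized vortices and dark solitons in polariton superfluids*, thesis, arXiv:2102.02163.
2. A. Maître et al., Phys. Rev. X **10**, 041028 (2020); G. Lerario et al., Phys. Rev. Research **2**, 042041 (2020).
3. P. Parra-Rivas, E. Knobloch, D. Gomila and L. Gelens, Phys. Rev. A **93**, 063839 (2016).
4. V. E. Lobanov et al., arXiv:2402.10637.
5. L. Bengel and B. de Rijk, arXiv:2608.14077.
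6. I. V. Barashenkov and E. V. Zemlyanaya, arXiv:nlin/0309031.
7. F. Béthuel, P. Gravejat, J.-C. Saut and D. Smets, Indiana Univ. Math. J. **57**, 2611 (2008).
8. T. J. Kaper and G. Kovačič, Trans. Amer. Math. Soc. **348**, 3835 (1996).
9. G. Haller and S. Wiggins, Physica D **85**, 311 (1995); R. Camassa, G. Kovačič and S.-K. Tin, Arch. Ration. Mech. Anal. **143**, 105 (1998).
10. N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971) and **26**, 81 (1977); C. K. R. T. Jones, Lecture Notes in Math. **1609**, 44 (1995).
11. I. V. Barashenkov and Yu. S. Smirnov, Phys. Rev. E **54**, 5707 (1996).
12. F. Béthuel, P. Gravejat and D. Smets, Ann. Inst. Fourier **64**, 19 (2014).
13. S. Cuccagna, D. Pelinovsky and V. Vougalter, Comm. Pure Appl. Math. **58**, 1 (2005).
14. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (1955), Chapter 3, Theorem 8.1.
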